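\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IP}{\ensuremath{\mathrm{IP}^*}}

\begin{document}
\title{Multiplicatively Small Translates of $\mathrm{IP}^*$ Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of natural numbers is \IP{} if it contains a finite sum of distinct terms of every infinite sequence of natural numbers. Every such set is multiplicatively thick. We construct an \IP{} set $A$ for which $A+1$ has zero multiplicative upper Banach density in every coset of every non-trivial multiplicative subsemigroup of $\N$. This answers a question of Glasscock, Koutsogiannis and Richter, and shows that their theorem on translates of $\mathrm{IP}_k^*$ sets does not extend to \IP{} sets. More generally, any finite collection of non-zero translates can be made small simultaneously.
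\end{abstract}

\section{Introduction}
A recurring theme in arithmetic Ramsey theory is that additive and multiplicative structure tend to be found together. In 1974, Hindman \cite{H74} proved that every finite colouring of $\N$ has a colour class containing an \emph{IP set}, that is, a set of the form
\[ FS(x_1,x_2,\ldots)=\Big\{\sum_{i\in I}x_i : \emptyset\neq I\subseteq\N,\ I \text{ finite}\Big\},\]
where $x_1,x_2,\ldots\in\N$. He later showed \cite{H79} that the class can be chosen to contain all the finite products of a second sequence. Bergelson and Hindman \cite{BH90} strengthened this by finding a class that is central for both operations.

For sets that are large enough additively, no choice of a class is needed. A set $A\subseteq\N$ is called \IP{} if it meets every IP set (see \cite{F}). If $A$ is \IP{} then so is $\{m: mn\in A\}$ for each $n$, and Hindman's theorem implies that a finite intersection of \IP{} sets is \IP. Thus every \IP{} set is \emph{multiplicatively thick}: it contains a dilate of every finite subset of $\N$. In particular, it contains arbitrarily long geometric progressions of any given rational ratio.

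Much less is known about notions of largeness that are invariant under translation. Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether every \emph{syndetic} set (an infinite set with bounded gaps) contains arbitrarily long geometric progressions. As Richter and Ter\"av\"ainen \cite{RT} note in their recent work on the shifted primes, this is known only for progressions of length two.

Glasscock, Koutsogiannis and Richter \cite{GKR} approached this problem through multiplicative density. Let $S\neq\{1\}$ be a multiplicative subsemigroup of $\N$ and let $n\in\N$. We call $nS$ a \emph{coset}. The \emph{multiplicative upper Banach density} of a set $E$ in $nS$ is
\[ d^*_{nS}(E)=\inf_{F}\ \max_{s\in S}\frac{|E\cap nsF|}{|F|},\]
where $F$ ranges over the non-empty finite subsets of $S$. The set $E$ is \emph{thick in} $nS$ if this density is $1$. Cosets are needed here because a syndetic set may lie in a single congruence class. By Szemer\'edi's theorem \cite{Sz}, positive density in any one coset gives arbitrarily long geometric progressions.

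The translates of \IP{} sets form a natural test case, since they are syndetic and are only a shift away from being multiplicatively thick. Say that $A$ is $\mathrm{IP}^*_k$ if it meets $FS(x_1,\ldots,x_k)$ for all $x_1,\ldots,x_k\in\N$. Among other results, it is shown in \cite{GKR} that every translate of an $\mathrm{IP}^*_k$ set has positive density in some coset. For the return-time sets of minimal nilsystems, which are examples of such translates, Glasscock \cite{G} improved the conclusion to thickness in a coset. The corresponding question for \IP{} sets was raised in \cite{GKR}. We state it in our own words.

\begin{question}\label{q:GKR}
Is every translate of an \IP{} set thick in some coset? Does it at least have positive density in some coset?
\end{question}

We show that the answer to both parts is negative.

\begin{theorem}\label{thm:simple}
There is an \IP{} set $A\subseteq\N$ such that $d^*_{nS}(A+1)=0$ for every coset $nS$.
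\end{theorem}

This has a consequence for colourings. By the theorem of Bergelson and Hindman, every finite colouring of $\N$ has a class $C$ that contains an IP set and has $d^*_{\N}(C)>0$. Colouring $\N$ by $A$ and its complement shows that nothing of the kind holds for $C+1$, even if we may choose the coset.

\begin{corollary}
There is a $2$-colouring of $\N$ with no colour class $C$ such that $C$ contains an IP set and $C+1$ has positive density in some coset.
\end{corollary}

To state our main theorem we need some notation. Write $\Q_+$ for the positive rationals. For $E\subseteq\Q$, a rational $r>1$ and $K\in\N$, put
\[ N_r(E;K)=\max_{m\in\Q_+}\big|\{0\leq i<K : mr^i\in E\}\big|.\]
We call $E$ \emph{null} if, for every rational $r>1$, we have $N_r(E;K)/K\to0$ as $K\to\infty$. So a null set occupies a vanishing proportion of the long geometric progressions of each fixed ratio, wherever they start.

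\begin{theorem}\label{thm:main}
Let $t\in\{1,-1\}$. There is a set $A\subseteq\N$ with the following properties.
\begin{enumerate}
\item If $x,y\in\N$ and $(x+1)!$ divides $y$, then $y\in A$ or $x+y\in A$.
\item The set $A+t$ is null.
\end{enumerate}
\end{theorem}

The first property says that $A$ meets $FS(x,y)$ whenever $y$ is sufficiently divisible in terms of $x$. Hence the theorem of \cite{GKR} on $\mathrm{IP}^*_k$ sets fails, already for $k=2$, if its hypothesis is imposed only on such generators. From Theorem~\ref{thm:main} we deduce the following, which contains Theorem~\ref{thm:simple}.

\begin{theorem}\label{thm:finite}
For every finite $F\subseteq\Z\setminus\{0\}$ there is an \IP{} set $A$ such that $A+t$ is null for all $t\in F$.
\end{theorem}

We must exclude $t=0$, as $A$ is multiplicatively thick. Nor can one set $A$ serve for all $t\neq0$: since $A$ is syndetic, finitely many of the sets $A+1,A+2,\ldots$ cover all large integers, and so one of them is not null.

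We should be clear about what we do not prove. A null set may still contain arbitrarily long geometric progressions whose ratios vary with their lengths. So we do not decide whether every translate of an \IP{} set contains long geometric progressions, and the question of \cite{BBHS} remains open. Our results show that neither statement can be proved by finding positive density in a coset.

Section~\ref{sec:prelim} collects some definitions and simple facts. In Section~\ref{sec:T} we construct an auxiliary set $T$, and in Section~\ref{sec:proof} we thin out $T$ to obtain the complement of $A$. Section~\ref{sec:open} lists some questions.

\section{Definitions and Preliminaries}\label{sec:prelim}
The \emph{height} of a rational $a/b$, written in lowest terms with $b\geq1$, is $h(a/b)=\max\{|a|,b\}$. In particular $h(0)=1$. For a prime $p$ we let $v_p$ be the $p$-adic valuation on $\Q$, with $v_p(0)=\infty$. The \emph{level} $\ell(u)$ of $u\in\N$ is the largest $k\in\N$ for which $k!$ divides $u$. Note that $\ell(u)\leq u$, and that $\ell(u)<p$ if the prime $p$ does not divide $u$.

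\begin{fact}\label{fact:null}
Subsets, finite unions and positive rational dilates of null sets are null. A null set has density zero in every coset.
\end{fact}
\begin{proof}
The first statement is immediate from the definition. For the second, pick $r\in S$ with $r>1$. Taking $F=\{r,r^2,\ldots,r^K\}$ gives $d^*_{nS}(E)\leq N_r(E;K)/K$ for every $K$.
\end{proof}

We also record some standard properties of finite sums.

\begin{fact}\label{fact:IP}
Let $n\in\N$.
\begin{enumerate}
\item Every IP set contains a multiple of $n$.
\item If $A$ is \IP{} then so is $nA$.
\item If $A$ and $A'$ are \IP{} then so is $A\cap A'$.
\end{enumerate}
\end{fact}
\begin{proof}
Two partial sums of $x_1,x_2,\ldots$ agree modulo $n$, which gives the first statement. Repeating this, we find disjoint blocks of the sequence whose sums $y_1,y_2,\ldots$ are multiples of $n$. As $A$ meets $FS(y_1/n,y_2/n,\ldots)$, the set $nA$ meets $FS(x_1,x_2,\ldots)$. The last statement follows from Hindman's theorem \cite{H74}, in the form that if an IP set is covered by two sets then one of them contains an IP set.
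\end{proof}

\section{Separating One Translate from the Others}\label{sec:T}
From now on we fix $t\in\{1,-1\}$. The goal of this section is a set $T$ for which $T+t$ contains most terms of every long geometric progression of integers, while the other translates of $T$ contain very few. The second requirement has to be restricted to elements of sufficiently high level.

\begin{prop}\label{prop:T}
There is a set $T\subseteq\N$ with the following properties.
\begin{enumerate}
\item The set $(\N\setminus T)+t$ is null.
\item For every rational $c\neq t$, the set $T_c=\{u+c : u\in T,\ h(c)\leq\ell(u)^3\}$ is null.
\end{enumerate}
In particular, $T=T_0$ is null.
\end{prop}

It is convenient to treat the two properties together. For $U\subseteq\N$, $u\in\N$ and $c\in\Q$, say that $U$ \emph{fails at} $(u,c)$ if either
\[ c=t \text{ and } u\notin U,\qquad\text{or}\qquad c\neq t,\ u\in U \text{ and } h(c)\leq\ell(u)^3.\]
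We need a set $T$ for which
\[ E(T,c)=\{u+c : u\in\N,\ T \text{ fails at } (u,c)\}\]
is null for every $c\in\Q$.

We shall meet these requirements one at a time, by merging finite sets of integers into larger ones. Stagewise constructions of this general kind are familiar from Rokhlin towers and from Toeplitz sequences \cite{JK}. We never decide membership of $T$ at a finite stage. Instead we keep a list of options for each finite set, long enough to accommodate any one future requirement.

A \emph{cell} is a non-empty finite set $C\subseteq\N$ with a weight function $\alpha:C\to\Q_+$. A \emph{shift} of $C$ is a function $\gamma:C\to\Q$ of the form
\[ \gamma(u)=s\alpha(u)-u,\qquad s\in\Q.\]
For $u,v\in C$ define the \emph{transition map}
\begin{equation}\label{eq:phi}
\phi_{u,v}(z)=\frac{\alpha(v)}{\alpha(u)}(u+z)-v .
\end{equation}
These affine maps satisfy $\phi_{v,w}\circ\phi_{u,v}=\phi_{u,w}$, and every shift $\gamma$ satisfies $\gamma(v)=\phi_{u,v}(\gamma(u))$. Multiplying $\alpha$ by a positive rational changes neither the set of shifts nor the transition maps. A set $U\subseteq C$ is \emph{tuned to} $\gamma$ if it fails at none of the pairs $(u,\gamma(u))$ with $u\in C$.

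A \emph{system} is a partition of $\N$ into cells, together with a family of \emph{allowed} subsets of each cell, such that the following conditions hold.
\begin{enumerate}
\item[(S1)] Only finitely many distinct transition maps occur, over all the cells.
\item[(S2)] For each cell $C$ and each shift $\gamma$ of $C$, some allowed subset of $C$ is tuned to $\gamma$.
\end{enumerate}
A set $T\subseteq\N$ \emph{obeys} the system if $T\cap C$ is allowed for every cell $C$. For example, the partition into singletons of weight $1$, with all subsets allowed, is a system. Its only transition map is the identity, and in (S2) we take $\{u\}$ if $\gamma(u)=t$ and $\emptyset$ otherwise.

\begin{lemma}\label{lem:step}
Let $\mathcal S$ be a system, let $c\in\Q$, let $r>1$ be rational and let $\varepsilon>0$. There are a system $\mathcal S'$ and a constant $M$ such that every $T$ obeying $\mathcal S'$ also obeys $\mathcal S$ and satisfies
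\[ N_r(E(T,c);K)\leq\varepsilon K+M\qquad\text{for all }K\in\N.\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the finite set of transition maps of $\mathcal S$, and let $R$ be the set of their slopes. Since $v=-\phi_{u,v}(-u)$, every cell of $\mathcal S$ has at most $|\Phi|$ elements. Fix a prime $p$ with $v_p(r)>0$, and choose $e\in\N$ so large that
\[ e+v_p(\lambda)\geq1\qquad\text{and}\qquad e+v_p(\lambda)>v_p(\phi(c)-c)\]
for all $\lambda\in R$ and all $\phi\in\Phi$ with $\phi(c)\neq c$. Note that $1\in R$.

Call $u\in\N$ a \emph{seed} if $u+c>0$ and $v_p(u+c)\geq e$. For each cell $C$ of $\mathcal S$ that contains a seed, let $u_C$ be its least seed and put $a_C=u_C+c$. Rescale the weight on $C$ so that $\alpha(u_C)=a_C$, and let $\gamma_C$ be the shift $\gamma_C(u)=\alpha(u)-u$. Then $\gamma_C(u_C)=c$, and so $\gamma_C(u)=\phi_{u_C,u}(c)$ for all $u\in C$. Finally, fix an integer $k\geq p$ with $k\geq h(\phi(c))$ for all $\phi\in\Phi$.

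\begin{claim}\label{claim:seed}
Let $C$ be a cell of $\mathcal S$ that contains a seed.
\begin{enumerate}
\item Every seed $u\in C$ has $\gamma_C(u)=c$ and $a_C/(u+c)\in R$.
\item If $U\subseteq C$ is tuned to $\gamma_C$, then every $u\in U$ has $\ell(u)<k$.
\end{enumerate}
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:seed}.} For $u\in C$, put $\lambda=\alpha(u)/\alpha(u_C)\in R$, so that $u+\gamma_C(u)=\lambda a_C$. If $u$ is a seed, then
\[ \phi_{u_C,u}(c)-c=\lambda a_C-(u+c)\]
has valuation at least $\min\{e+v_p(\lambda),e\}$. By the choice of $e$ it is zero. Hence $\gamma_C(u)=c$, and $a_C/(u+c)=1/\lambda$ is the slope of $\phi_{u,u_C}$.

Now let $u\in U$. If $\gamma_C(u)=t$, then $u+t=\lambda a_C$ is divisible by $p$. So $p$ does not divide $u$, and $\ell(u)<p\leq k$. If $\gamma_C(u)\neq t$ then, as $U$ does not fail at $(u,\gamma_C(u))$, we have $\ell(u)^3<h(\gamma_C(u))\leq k$. This proves the claim.

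\medskip\noindent\emph{Construction of $\mathcal S'$.} Let $Z$ be the set of rationals of height at most $k^3$, and note that $t\in Z$. Put $D=|\Phi||Z|$ and fix an integer $L\geq D|\Phi|^2/\varepsilon$. Partition $\Q_+$ into \emph{segments} of the form $\{a,ar,\ldots,ar^{L-1}\}$.

Cells of $\mathcal S$ without a seed are kept, along with their weights and allowed subsets. For each segment containing some $a_C$, we merge all the cells $C$ for which $a_C$ lies in that segment. We call these cells the \emph{constituents} of the new cell, and give the new cell their rescaled weights. A subset $U$ of the new cell is allowed if
\begin{itemize}
\item $U\cap C$ is allowed in $\mathcal S$ for every constituent $C$, and
\item $U\cap C$ is tuned to $\gamma_C$ for all but at most $D$ constituents $C$.
\end{itemize}
Any set that obeys $\mathcal S'$ plainly obeys $\mathcal S$.

\medskip\noindent\emph{Check of (S1).} Let $C,C'$ be constituents of the same new cell. Then $a_{C'}=r^ia_C$ for some $|i|<L$, and \eqref{eq:phi} gives $\phi_{u_C,u_{C'}}(z)=r^i(z-c)+c$. For $u\in C$ and $v\in C'$ we have
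\[ \phi_{u,v}=\phi_{u_{C'},v}\circ\phi_{u_C,u_{C'}}\circ\phi_{u,u_C},\]
and there are only finitely many such compositions.

\medskip\noindent\emph{Check of (S2).} Let $\gamma(u)=s\alpha(u)-u$ be a shift of a new cell. For each constituent $C$, choose an allowed set $U_C\subseteq C$ that is tuned to $\gamma_C$. If $s=1$, the union of the $U_C$ is allowed and is tuned to $\gamma$.

Suppose that $s\neq1$. Distinct constituents have distinct values of $a_C$, and so the numbers
\[ \gamma(u_C)=c+(s-1)a_C\]
are distinct. Consider a constituent $C$ for which $U_C$ fails at $(u,\gamma(u))$ for some $u\in C$. Either $\gamma(u)=t$, or else $u\in U_C$ and $h(\gamma(u))\leq\ell(u)^3\leq k^3$, by Claim~\ref{claim:seed}. In both cases $\gamma(u)\in Z$, so
\[ \gamma(u_C)=\phi_{u,u_C}(\gamma(u))\in\{\phi(z):\phi\in\Phi,\ z\in Z\}.\]
Hence there are at most $D$ such constituents. The restriction of $\gamma$ to each of them is a shift, so we may replace the corresponding $U_C$ by an allowed set tuned to that restriction. The union of the resulting sets is allowed in $\mathcal S'$ and is tuned to $\gamma$.

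\medskip\noindent\emph{Counting the failures.} Suppose that $T$ obeys $\mathcal S'$, and fix $m\in\Q_+$. We count the indices $0\leq i<K$ for which $u=mr^i-c$ lies in $\N$ and $T$ fails at $(u,c)$.

If $u$ is not a seed, then $\min\{0,v_p(c)\}\leq v_p(mr^i)<e$. As $v_p(r)>0$, this holds for at most $e-\min\{0,v_p(c)\}$ indices.

If $u$ is a seed, let $C$ be its cell in $\mathcal S$. By Claim~\ref{claim:seed}, the set $T\cap C$ is not tuned to $\gamma_C$, and $a_C=\lambda mr^i$ for some $\lambda\in R$. The numbers $\lambda mr^i$, with $\lambda\in R$ and $0\leq i<K$, lie in at most $|\Phi|(K/L+2)$ segments. Each segment accounts for at most $D$ cells $C$ in which $T\cap C$ is not tuned to $\gamma_C$, and each of these has at most $|\Phi|$ elements. So the seeds contribute at most
\[ D|\Phi|^2(K/L+2)\leq\varepsilon K+2D|\Phi|^2\]
indices. Both bounds are independent of $m$, and the lemma follows.
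\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Enumerate the triples $(c,r,1/j)$ with $c,r\in\Q$, $r>1$ and $j\in\N$. Starting from the system of singletons, apply Lemma~\ref{lem:step} to each triple in turn, to obtain systems $\mathcal S_1,\mathcal S_2,\ldots$. The sets obeying $\mathcal S_n$ form a closed subset of $\{0,1\}^{\N}$, since cells are finite, and this subset is non-empty by (S2). These closed sets decrease with $n$. By compactness, some $T$ obeys every $\mathcal S_n$, and then $E(T,c)$ is null for every $c\in\Q$. We are done, as $E(T,t)=(\N\setminus T)+t$ and $E(T,c)=T_c$ for $c\neq t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $T$ be given by Proposition~\ref{prop:T}. The complement $B$ of our set $A$ will be a subset of $T$. Whenever we keep a number $w$ in $B$, we must discard $x+w$ for all $x$ that are small compared with the level of $w$. In fact we discard more, namely the numbers $x+\lambda w$ with $\lambda$ of small height. Although this removes additional numbers, it keeps the elements of $B$ far apart, and that is what allows us to bound the number of discarded terms along a geometric progression.

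For $u,w\in\N$, write $u\to w$ if $\ell(w)>\ell(u)$ and
\begin{equation}\label{eq:arrow}
u=x+\lambda w,\qquad \ell(u)\leq x\leq\ell(u)\ell(w),\qquad h(\lambda)\leq\ell(u),
\end{equation}
for some $x\in\N$ and $\lambda\in\Q_+$. In this case $w<u/\lambda\leq\ell(u)u$, and so
\[ \frac{w}{\ell(w)!}<\frac{\ell(u)\,u}{(\ell(u)+1)!}<\frac{u}{\ell(u)!}.\]
We may therefore define $B\subseteq\N$, by recursion on the positive integer $u/\ell(u)!$, according to the rule
\begin{equation}\label{eq:B}
u\in B\iff u\in T\text{ and there is no }w\in B\text{ with }u\to w.
\end{equation}
This is the usual construction of the kernel of a well-founded directed graph, which goes back to von Neumann and Morgenstern \cite{vNM}. The sense in which elements of $B$ are far apart is the following.

\begin{lemma}\label{lem:sep}
Let $Q\in\N$, let $w,w'\in B$ have levels at least $Q+2$, and let $\mu\in\Q_+$ have height at most $Q$. Then we cannot have
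\[ 0<w-\mu w'\leq Q\,\ell(w').\]
\end{lemma}
\begin{proof}
Suppose that $x=w-\mu w'$ lies in this range, and write $\mu=a/b$ with $a,b\leq Q$. Since $b\leq\ell(w')$, the number $b$ divides $w'$, so $x\in\N$. Put $k=\min\{\ell(w),\ell(w')\}$. Then $bx=bw-aw'$ is a positive multiple of $k!$, whence
\[ Qx\geq k!\geq k(k-1)(k-2)>Q^2k.\]
So $Qk<x\leq Q\ell(w')$, which forces $k=\ell(w)<\ell(w')$. As $Q\leq\ell(w)$, we now have $\ell(w)\leq x\leq\ell(w)\ell(w')$ and $h(\mu)\leq\ell(w)$. Thus $w\to w'$, contradicting \eqref{eq:B}.
\end{proof}

Next we bound the set of discarded numbers.

\begin{lemma}\label{lem:X}
Let $X=\{u\in\N : u\to w\text{ for some }w\in B\}$. Then $X+t$ is null.
\end{lemma}
\begin{proof}
Fix a rational $r>1$ and a prime $p$ with $v_p(r)>0$. We must show that $N_r(X+t;K)=o(K)$. A progression of ratio $r$ contains at most one integer that is not divisible by $p$, so we need only consider those $u\in X$ for which $p$ divides $u+t$.

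Such a $u$ has $\ell(u)<p$. For each of them, fix $x$, $\lambda$ and $w\in B$ as in the definition of $u\to w$. Then $\lambda$ belongs to the finite set $\Lambda=\{\lambda\in\Q_+:h(\lambda)<p\}$. Choose $k_0\in\N$ such that $p^{\lfloor k/p\rfloor}>pk$ for all $k\geq k_0$. Let $Y_1$ be the set of the numbers $u+t$ for which $x\leq pk_0$, and let $Y_2$ be the set of those for which $x>pk_0$.

\medskip\noindent\emph{The set $Y_1$.} Put $c=(x+t)/\lambda$, so that $u+t=\lambda(w+c)$. We have $c\neq t$. Indeed, otherwise $x=(\lambda-1)t$, which is less than $\ell(u)$ for either value of $t$, contrary to \eqref{eq:arrow}. Also, since $\ell(u)<\ell(w)$,
\[ h(c)\leq(x+1)\ell(u)\leq(\ell(u)\ell(w)+1)\ell(u)\leq\ell(w)^3 .\]
As $w\in T$, it follows that $u+t\in\lambda T_c$. Only finitely many pairs $(\lambda,c)$ arise with $x\leq pk_0$. So $Y_1$ is null, by Proposition~\ref{prop:T} and Fact~\ref{fact:null}.

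\medskip\noindent\emph{The set $Y_2$.} Here $pk_0<x\leq(p-1)\ell(w)$, so $\ell(w)>k_0$ and
\begin{equation}\label{eq:xt}
0<x+t\leq p\,\ell(w)<p^{\lfloor\ell(w)/p\rfloor}.
\end{equation}
Since $v_p(\lambda)=0$, we get $v_p(\lambda w)\geq\lfloor\ell(w)/p\rfloor>v_p(x+t)$. Hence $v_p(u+t)=v_p(x+t)$, and \eqref{eq:xt} gives
\begin{equation}\label{eq:level}
\ell(w)\geq p^{\,v_p(u+t)-1}.
\end{equation}
Now let $J\in\N$, put $Q=p^2h(r)^J$, and choose $e\in\N$ with $p^{e-1}\geq Q+2$. Write $\Lambda T=\bigcup_{\lambda\in\Lambda}\lambda T$.

\begin{claim}\label{claim:window}
If $m\in\Q_+$ and $v_p(m)\geq e$, then the set $I=\{0\leq i<J: mr^i\in Y_2\}$ has at most $N_r(\Lambda T;J)$ elements.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:window}.} For $i\in I$, write $mr^i=(x_i+t)+\lambda_iw_i$, with the data fixed above. By \eqref{eq:level}, each $w_i$ has level at least $Q+2$. Put
\[ z_i=\frac{\lambda_iw_i}{r^i}=m-\frac{x_i+t}{r^i}<m.\]
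Suppose that $z_i>z_j$ for some $i,j\in I$. The rational $\mu=r^{i-j}\lambda_j/\lambda_i$ has height at most $Q$, and $w_i-\mu w_j=r^i(z_i-z_j)/\lambda_i$. Using \eqref{eq:xt}, we obtain
\[ 0<w_i-\mu w_j<\frac{r^i}{\lambda_i}(m-z_j)=\frac{r^{i-j}}{\lambda_i}(x_j+t)\leq Q\,\ell(w_j),\]
which contradicts Lemma~\ref{lem:sep}. So all the $z_i$ are equal to a single number $z\in\Q_+$. Then $zr^i=\lambda_iw_i\in\Lambda T$ for every $i\in I$, and the claim follows.

\medskip
To finish, take any progression $m,mr,\ldots,mr^{K-1}$. Since $Y_2$ consists of integers, at most $e$ of the terms with valuation less than $e$ lie in $Y_2$. The terms with valuation at least $e$ are consecutive, and can be covered by at most $K/J+1$ progressions to which Claim~\ref{claim:window} applies. Therefore
\[ N_r(Y_2;K)\leq e+(K/J+1)N_r(\Lambda T;J),\]
and so $\limsup_{K} N_r(Y_2;K)/K\leq N_r(\Lambda T;J)/J$. The set $\Lambda T$ is null because $T$ is. Letting $J\to\infty$ gives $N_r(Y_2;K)=o(K)$, as required.
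\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=\N\setminus B$. By \eqref{eq:B} we have $A=(\N\setminus T)\cup X$. So $A+t$ is null, by Proposition~\ref{prop:T} and Lemma~\ref{lem:X}.

Now suppose that $(x+1)!$ divides $y$, and put $u=x+y$. Since $(\ell(x)+1)!$ divides $y$, we have $\ell(u)=\ell(x)$, and so $\ell(u)\leq x<\ell(y)$. Thus \eqref{eq:arrow} holds with $\lambda=1$ and $w=y$, and $u\to y$. By \eqref{eq:B}, the numbers $y$ and $x+y$ cannot both lie in $B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:simple}]
Let $A_1$ and $A_{-1}$ be the sets given by Theorem~\ref{thm:main} for $t=1$ and $t=-1$. Both are \IP. Indeed, given $x_1,x_2,\ldots\in\N$, Fact~\ref{fact:IP} provides $y\in FS(x_2,x_3,\ldots)$ that is divisible by $(x_1+1)!$, and both $y$ and $x_1+y$ lie in $FS(x_1,x_2,\ldots)$.

For a non-zero integer $n$ with sign $\sigma\in\{1,-1\}$, put $A_n=|n|A_\sigma$. This set is \IP{} by Fact~\ref{fact:IP}, and $A_n+n=|n|(A_\sigma+\sigma)$ is null by Fact~\ref{fact:null}. By the same two facts, $A=\bigcap_{n\in F}A_n$ satisfies Theorem~\ref{thm:finite}. Theorem~\ref{thm:simple} follows from the case $F=\{1\}$, since null sets have density zero in every coset.
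\end{proof}

\section{Open Problems}\label{sec:open}
For each ratio $r$, our proof bounds the length of the geometric progressions of ratio $r$ in $A+1$. The bound depends on $r$, because the parameters in Lemma~\ref{lem:step} must be large in terms of all the earlier stages. We have not been able to remove this dependence.

\begin{question}
Is there an \IP{} set $A$ for which the lengths of the geometric progressions in $A+1$ are bounded?
\end{question}

Such a set would give a negative answer to the question of Beiglb\"ock, Bergelson, Hindman and Strauss.

A set is called $\Delta^*$ if it contains a difference of two elements of every infinite subset of $\N$. This property is stronger than being \IP. Our argument does not give it, since the first property in Theorem~\ref{thm:main} only concerns highly divisible $y$.

\begin{question}
Does every translate of a $\Delta^*$ set have positive density in some coset?
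\end{question}

Finally, the remark following Theorem~\ref{thm:finite} shows that the null translates of an \IP{} set cannot be indexed by a set containing arbitrarily long intervals.

\begin{question}
For which infinite sets $F\subseteq\Z\setminus\{0\}$ is there an \IP{} set $A$ such that $A+t$ is null for all $t\in F$?
\end{question}

\end{document}
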